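\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title[Projections of graph-directed carpets]{Box and Assouad dimensions of projections of graph-directed self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the box and packing dimensions of every non-principal projection of Bedford-McMullen, Lalley-Gatzouras and Bara\'nski carpets of irrational type, and of their irreducible graph-directed versions. The box dimension exists and does not depend on the direction. It can lie strictly between the Hausdorff and box dimensions of the carpet, even when both are less than $1$, and for Bedford-McMullen carpets it is given by an explicit recursion. Under a non-degeneracy condition, all these projections have Assouad dimension $1$. For reducible graphs, the box dimension of a projection may fail to exist.
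\end{abstract}

\maketitle

\section{Introduction}

The carpets of Bedford \cite{B84} and McMullen \cite{Mc84} are the basic examples of self-affine sets on which the usual notions of dimension disagree. The Hausdorff and box dimensions were later found for the classes of Lalley-Gatzouras \cite{LG92} and Bara\'nski \cite{Bar07}, and for graph-directed Bedford-McMullen carpets \cite{KP96a,KP96b,FJ23}. The Assouad and lower dimensions were studied by Mackay \cite{M11} and Fraser \cite{F14}, and in the graph-directed setting by Qiu, Wang and Wang \cite{QWW24}, whose paper is our starting point.

For the projections of these sets, only the Hausdorff dimension is well understood. Ferguson, Jordan and Shmerkin \cite{FJS10} proved that if $X$ is a Lalley-Gatzouras or Bara\'nski carpet satisfying an irrationality condition, then every projection other than the two principal ones has Hausdorff dimension $\min\{1,\dim_HX\}$. See \cite{FFS15,A17} for measures on carpets, and \cite{BKK26} for recent work on other self-affine sets.

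Box and packing dimensions behave differently. They may drop under all projections, and their almost sure values are the implicitly defined \textit{dimension profiles} \cite{FH97,Fal21}. Two facts are known for a Bedford-McMullen carpet $X$ with $\dim_HX<1$. All its projections have upper box dimension less than $1$ \cite{BFF21}, and if $\dim_AX\le1$, then almost all of them have box dimension $\dim_BX$ \cite{FFS21}. Falconer's recent survey \cite{Fal26} records that little is known about the box and packing dimensions of projections of carpets; see also \cite{F21}.

In this paper, we compute these dimensions in every non-principal direction, for carpets of the kinds treated in \cite{FJS10} and for their irreducible graph-directed versions.

\vspace{0.2cm}

We first describe the sets. Let $\cD$ be a finite set of maps
$$
\psi(x,y)=\big(e^{-\lambda_x(\psi)}x+x_\psi,\ e^{-\lambda_y(\psi)}y+y_\psi\big),\qquad \lambda_x(\psi),\lambda_y(\psi)>0,
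$$
each sending $[0,1]^2$ onto a rectangle $I_\psi\times J_\psi\subseteq[0,1]^2$. We say that $\cD$ \textit{has rows} if for any $\psi\neq\psi'$, either $J_\psi,J_{\psi'}$ have disjoint interiors, or $J_\psi=J_{\psi'}$ and $I_\psi,I_{\psi'}$ have disjoint interiors. Having \textit{columns} is defined symmetrically. The system $\cD$ is called
\begin{itemize}
\item \textit{Lalley-Gatzouras} if it has rows and $\lambda_x(\psi)>\lambda_y(\psi)$ for all $\psi$;
\item \textit{Bara\'nski} if it has rows and columns;
\item \textit{Bedford-McMullen} if its rectangles are cells of the grid with width $1/n$ and height $1/m$, where $n>m\ge2$ are integers.
\end{itemize}
We always assume that $\cD$ is of one of these kinds.

Let $G=(V,E)$ be a finite directed graph with at least one edge leaving each vertex. Each edge $e$, going from $i(e)$ to $t(e)$, carries a label $\psi_e\in\cD$, and labels may be repeated. Let $\{X_v\}_{v\in V}$ be the non-empty compact sets with
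$$
X_v=\bigcup_{e:\,i(e)=v}\psi_e(X_{t(e)}).
$$
We call $X=\bigcup_vX_v$ a \textit{graph-directed carpet}. It is \textit{irreducible} if $G$ is strongly connected. The classical carpets are those with $\#V=1$.

Extend $\lambda_x,\lambda_y$ additively to paths. We say that $X$ is \textit{of irrational type} if there are closed paths $c,c',c''$, not necessarily distinct, with
\begin{equation}\label{irr}
\lambda_x(c)/\lambda_y(c')\notin\Q\quad\text{and}\quad\lambda_x(c'')\ne\lambda_y(c'').
\end{equation}
For Bedford-McMullen carpets, this says that $\log m/\log n\notin\Q$. Up to scaling, the non-principal projections are the maps
$$
\pi_\theta(x,y)=x+\theta y,\qquad\theta\neq0.
$$

Next we define a number $\Delta(X)$. Let $\cI\subseteq\cD^{\mathbb N}$ be the subshift formed by the labels of infinite paths. For an invariant probability measure $\mu$ on $\cI$, write
$$
z(\mu)=(\lambda_x,\lambda_y,h,h_x,h_y)\in\R^5.
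$$
Here $\lambda_x,\lambda_y$ are the $\mu$-averages of the functions above, $h$ is the entropy of $\mu$, and $h_x,h_y$ are the entropies of its images under $\psi\mapsto I_\psi$ and $\psi\mapsto J_\psi$. The closure $\cZ$ of the set of all $z(\mu)$ is compact and convex, and we call its points \textit{states}.

Put $U=1/\min_{\psi}\min\{\lambda_x(\psi),\lambda_y(\psi)\}$. A \textit{schedule} is a measurable map $\bz:[0,U]\to\cZ$. Regarding its coordinates as functions on $[0,U]$, define $\tau_x(t),\tau_y(t)$ for $t\in[0,1]$ by
$$
\int_0^{\tau_x(t)}\lambda_x=\int_0^{\tau_y(t)}\lambda_y=t.
$$
If $\tau_x(t)\le\tau_y(t)$, put
\begin{equation}\label{beta}
\beta_\bz(t)=\int_0^{\tau_y(t)}h_y+\int_0^{\tau_x(t)}(h-h_y).
\end{equation}
If $\tau_x(t)\ge\tau_y(t)$, use the same formula with $x$ and $y$ interchanged. Informally, the points whose digits near position $uT$ have statistics $\bz(u)$ occupy about $e^{T\beta_\bz(t)}$ squares of side $e^{-tT}$. Define
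\begin{equation}\label{Delta}
\Delta(\bz)=\min_{0\le t\le1}\{\beta_\bz(t)+1-t\},\qquad\Delta(X)=\sup_\bz\Delta(\bz).
\end{equation}

\begin{theorem}\label{th1}
Let $X$ be an irreducible graph-directed carpet. Then $\overline{\dim}_Bf(X)\le\Delta(X)$ for every Lipschitz map $f:X\to\R$. The box dimension of $f(X)$ exists and
$$
\dim_Bf(X)=\dim_Pf(X)=\Delta(X)
$$
in each of the following cases.
\begin{enumerate}[(i).]
\item $X$ is of irrational type and $f=\pi_\theta$ with $\theta\ne0$. More generally, $f$ may be any $C^1$ function on $\R^2$ whose two partial derivatives are both non-zero at some point of $X$.
\item $X$ is a Bedford-McMullen carpet, with any $n>m$, and $f=\pi_\theta$ with $\theta\notin\Q$.
\end{enumerate}
\end{theorem}

Rational $\theta$ must be excluded in (ii). If $C$ is the set of numbers in $[0,1]$ with digits $0,1$ in base $4$, then $C\times C$ is a carpet with $m=4$, $n=16$ and $\Delta(C\times C)=1$, while $C+C$ has dimension $\log_43$.

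For Bedford-McMullen carpets, the variational problem \eqref{Delta} can be solved. Write
$$
\rho=\frac{\log m}{\log n},\qquad P(q)=\max_{z\in\cZ}\frac{h_y+q(h-h_y)}{\log m}\quad\text{for }0\le q\le1.
$$
For a classical carpet whose non-empty rows contain $r_1,\dots,r_k$ rectangles, $P(q)=\log_m\sum_ir_i^q$. For all irreducible carpets, it is known \cite{KP96a,FJ23} that
\begin{equation}\label{known}
\dim_HX=P(\rho),\qquad\dim_BX=(1-\rho)P(0)+\rho P(1).
\end{equation}
Let $P'(1)$ denote the left derivative of the convex function $P$ at $1$, and define
\begin{equation}\label{rec}
g_0=1-P(0),\qquad g_{j+1}=\max_{0\le q\le1}\Big\{1-P(q)+\frac{q\,g_j}{\rho}\Big\}.
\end{equation}

\begin{theorem}\label{th2}
Let $X$ be an irreducible graph-directed Bedford-McMullen carpet. If $\dim_HX\ge1$, then $\Delta(X)=1$. If $\dim_HX<1$, then there is a first index $J\geq 0$ with $g_J\ge\rho P'(1)$, and
$$
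\Delta(X)=1-\rho^J\big((1-\rho)g_J+\rho(1-P(1))\big)<1.
$$
\end{theorem}

This tells us exactly when the new number agrees with one of the old ones.

\begin{corollary}\label{c1}
Let $X$ be as in Theorem \ref{th2}, with $\dim_HX<1$. Then $\dim_HX\le\Delta(X)\le\dim_BX$, and
\begin{enumerate}[(i).]
\item $\Delta(X)=\dim_HX$ if and only if $\dim_HX=\dim_BX$;
\item $\Delta(X)=\dim_BX$ if and only if $P(0)+\rho P'(1)\le1$.
\end{enumerate}
\end{corollary}

For example, take a classical carpet with $m=3$, $n=7$ and two non-empty rows, containing three rectangles and one rectangle. Then $J=2$, and for every $\theta\neq0$,
$$
\dim_HX\approx0.956,\qquad\dim_B\pi_\theta(X)\approx0.982,\qquad\dim_BX\approx0.987.
$$

\vspace{0.2cm}

Our second aim is the Assouad dimension. Orponen \cite{O21} proved that $\dim_A\pi_\theta(F)\ge\min\{1,\dim_AF\}$ for any planar set $F$ and all $\theta$ outside a set of Hausdorff dimension zero. Fraser and Orponen \cite{FO17} showed that all projections of a non-trivial planar self-similar set with dense rotations have Assouad dimension $1$. Carpets involve no rotations, yet the same conclusion holds in all non-principal directions, however small the carpet is.

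\begin{theorem}\label{th3}
Let $X$ be an irreducible graph-directed carpet of irrational type. Assume that some closed path has $\lambda_x>\lambda_y$, and that some state has $0<h_y<h$. Then $\dim_A\pi_\theta(X)=1$ for every $\theta\ne0$.
\end{theorem}

For a classical Lalley-Gatzouras carpet, the two assumptions just say that there are at least two non-empty rows, and that some row contains at least two rectangles.

Finally, for reducible graphs even the existence statement in Theorem \ref{th1} is false.

\begin{theorem}\label{th4}
There is a graph-directed Bedford-McMullen carpet $X$, with $m=3$, $n=4$ and two vertices, such that
$$
\underline{\dim}_B\pi_\theta(X)<\overline{\dim}_B\pi_\theta(X)
$$
for a residual set of $\theta\in\R$.
\end{theorem}

Let us indicate where the difficulty in Theorem \ref{th1} lies. A covering argument bounds the projection of the part of $X$ that follows a schedule $\bz$ by $\Delta(\bz)$. In a prescribed direction, the scale-by-scale method of Peres and Shmerkin \cite{PS09} and of Hochman and Shmerkin \cite{HS12}, which we use, gives only the lower bound $\int_0^1\min\{1,\beta_\bz'\}$. The two numbers differ when scales with $\beta_\bz'>1$ are followed by scales with $\beta_\bz'<1$. The size of the projection can then depend on Diophantine properties of $\theta$, and this is the source of Theorem \ref{th4}. Our main step, Proposition \ref{key}, is an exchange argument showing that some optimal schedule avoids this situation.

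Time-dependent digit statistics were used by Das and Simmons \cite{DS17} for the Hausdorff dimension of sponges. An iterated Legendre transform of the kind in \eqref{rec} was found by Banaji and Kolossv\'ary \cite{BK24} in their formula for intermediate dimensions. Case (ii) of Theorem \ref{th1} relies on the extension of Hochman's theorem \cite{H14} due to Saglietti, Shmerkin and Solomyak \cite{SSS18}. We do not treat the lower dimension of projections.

The paper is arranged as follows. Section \ref{sec2} contains two lemmas on words, the analysis of $\Delta(X)$, and an entropy estimate for sums. Theorem \ref{th1} is proved in Section \ref{sec3}, and Theorem \ref{th3} in Section \ref{sec4}. Section \ref{sec5} is devoted to Theorem \ref{th2}, Corollary \ref{c1} and Theorem \ref{th4}.

\section{Preliminary}\label{sec2}

Except in the proof of Theorem \ref{th4}, the carpet $X$ is irreducible.

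\subsection{Notations and background}

Let $\cI^N$ be the set of words of length $N$ occurring in $\cI$. For a word or path $w$, let $\psi_w$ be the composition of its maps, and write $\psi_w([0,1]^2)=I_w\times J_w$. A \textit{cylinder} is a set $\psi_w(X_{t(w)})$, where $w$ is a path ending at $t(w)$. The \textit{row word} and \textit{column word} of $w$ are obtained by replacing each letter $\psi$ with $J_\psi$ and $I_\psi$, respectively. Since $\cD$ has rows, distinct words $w,w'$ of equal length have the following property.
\begin{equation}\label{sep}
\parbox{0.85\textwidth}{If their row words differ, then $J_w,J_{w'}$ have disjoint interiors. Otherwise, $J_w=J_{w'}$ and $I_w,I_{w'}$ have disjoint interiors.}
\end{equation}

Fix $v_0\in V$. A \textit{loop} is a word labelling a closed path at $v_0$. Given any closed path $c$, choose paths $w,w'$ so that $wc^kw'$ is closed at $v_0$ for all $k\ge0$. Taking $k=0,1$ shows that $\lambda_x(c)$ and $\lambda_y(c)$ are differences of values on loops. For large $k$, a strict inequality between $\lambda_x(c)$ and $\lambda_y(c)$ passes to $wc^kw'$. So the closed paths in \eqref{irr} and in Theorem \ref{th3} may be taken to be loops.

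For a state $z$, write
$$
a(z)=\frac{h-h_y}{\lambda_x},\qquad b(z)=\frac{h_y}{\lambda_y}.
$$
If a schedule satisfies $\tau_x\le\tau_y$ on $[0,1]$, then \eqref{beta} gives
\begin{equation}\label{slope}
\beta_\bz'(t)=b\big(\bz(\tau_y(t))\big)+a\big(\bz(\tau_x(t))\big)\quad\text{for a.e. }t.
\end{equation}

Let $\cN_r(F)$ be the least number of intervals of length $r$ covering $F\subseteq\R$. For a bounded real random variable $W$ and a $\sigma$-algebra $\cG$, let $H_t(W\mid\cG)$ be the conditional Shannon entropy of $\lfloor e^tW\rfloor$. It changes by $O(1)$ when $W$ is perturbed by $O(e^{-t})$, translated by a $\cG$-measurable variable, or multiplied by a constant whose modulus is bounded away from $0$ and $\infty$.

\subsection{Counting words}

The first lemma will be used for upper bounds, and the second for lower bounds.

\begin{lemma}\label{types}
For $\epsilon>0$, there are states $z^1,\dots,z^p$ such that for all large $N$, the set $\cI^N$ can be partitioned into classes $W_1,\dots,W_p$ with the following properties.
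\begin{enumerate}[(i).]
\item For $w\in W_i$, we have $|\lambda_x(w)-N\lambda_x^i|\le\epsilon N$ and $|\lambda_y(w)-N\lambda_y^i|\le\epsilon N$.
\item The class $W_i$ has at most $e^{N(h^i+\epsilon)}$ words, $e^{N(h_y^i+\epsilon)}$ row words and $e^{N(h_x^i+\epsilon)}$ column words.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be invariant. Choose $k$ so that the $k$-block entropies of $\mu$ and of its two images, divided by $k$, are within $\epsilon/3$ of $h,h_x,h_y$. By the method of types, at most $e^{N(s+o(1))}$ words of length $N$ over a finite alphabet have an empirical $k$-block distribution of entropy at most $ks$. Hence $\mu$ has a weak$^*$ open neighbourhood $O_\mu$, in the space of probability measures on $\cI$, with the following property. For large $N$, the words $\omega|_N$ with $\frac1N\sum_{j<N}\delta_{\sigma^j\omega}\in O_\mu$ satisfy (i) and (ii) for the state $z(\mu)$. Here $\sigma$ is the shift.

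Finitely many $O_\mu$ cover the compact set of invariant measures. Since limits of empirical measures are invariant, these sets contain all empirical measures of length $N$ once $N$ is large. The lemma follows.
\end{proof}

A \textit{block system} is a non-empty set $B$ of loops with a common length $N$, a common value $\alpha$ of $\lambda_x$ and a common value $\gamma$ of $\lambda_y$, such that each of its row words is shared by the same number $Q$ of its words. If $B$ has $R$ row words, its \textit{profile} is the vector $N^{-1}(\alpha,\gamma,\log R,\log Q)$.

\begin{lemma}\label{blocks}
For each state, the vector $(\lambda_x,\lambda_y,h_y,h-h_y)$ is a limit of profiles of block systems.
\end{lemma}

\begin{proof}
The concatenation $BB'$ of two block systems is a block system, so the closure of the set of profiles is convex. By the ergodic decomposition, it suffices to consider $z(\mu)$ with $\mu$ ergodic.

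Fix $\epsilon>0$. By the Birkhoff and Shannon-McMillan-Breiman theorems, for large $N$ there is $W\subseteq\cI^N$ of total measure at least $1/2$ with the following properties. On $W$, the functions $\lambda_x/N,\lambda_y/N$ are within $\epsilon$ of their means. Each word of $W$ has measure $e^{-N(h\pm\epsilon)}$, and its row word has measure $e^{-N(h_y\pm\epsilon)}$.

We pigeonhole twice, losing only a polynomial factor in measure. First, we arrange that all words of $W$ contain each letter the same number of times, and label paths with the same two endpoints. Second, we arrange that for some $Q$, each row word of $W$ is shared by between $Q$ and $2Q$ of its words. Now $W$ has $e^{N(h\pm2\epsilon)}$ words and $e^{N(h_y\pm2\epsilon)}$ row words, so $Q=e^{N(h-h_y\pm5\epsilon)}$. Keep exactly $Q$ words over each row word, and add a fixed prefix and suffix of bounded length to make them loops.
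\end{proof}

\subsection{The number $\Delta(X)$}

Let $\bz$ be a schedule with $\tau_x(1)\le\tau_y(1)$. This is automatic for Lalley-Gatzouras systems. For Bara\'nski systems, it can be arranged by interchanging the coordinates. Write $\Lambda_x(u)=\int_0^u\lambda_x$ and $\Lambda_y(u)=\int_0^u\lambda_y$, and define
$$
t_0=1,\qquad t_{j+1}=\Lambda_y(\tau_x(t_j)),\qquad u_j=\tau_y(t_j).
$$
Thus $\Lambda_x(u_{j+1})=\Lambda_y(u_j)=t_j$. Since $\Lambda_y\circ\tau_x$ is strictly increasing, the two sequences are either constant or strictly decreasing. Their limits satisfy $\Lambda_x(u_\infty)=\Lambda_y(u_\infty)=t_\infty$.

We call $[u_{j+1},u_j]$ the $j$-th \textit{stage}. We say that $\bz$ is \textit{staged} if, up to a null set, it is constant on $[0,u_\infty]$ and equals a constant $z_j$ on the $j$-th stage for each $j$. In this case $\tau_x\le\tau_y$ on $[0,1]$. By \eqref{slope}, the function $\beta_\bz$ is then linear on $[0,t_\infty]$, and it is linear on $[t_{j+1},t_j]$ with slope
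\begin{equation}\label{sj}
s_j=b(z_j)+a(z_{j+1}).
\end{equation}

\begin{proposition}\label{key}
After interchanging the coordinates if necessary in the Bara\'nski case, there is a staged schedule $\bz$ such that
$$
\Delta(X)=\Delta(\bz)=\int_0^1\min\{1,\beta_\bz'(t)\}\,dt.
$$
\end{proposition}

\begin{proof}
Taking $t=0$ in \eqref{Delta} shows that $\Delta(X)\le1$. Suppose first that some state $z$ has $a(z)+b(z)>1$, and let $\bz\equiv z$. If $\lambda_x\ge\lambda_y$, then $\beta_\bz$ has slope $a(z)+b(z)$. Otherwise its slope is
$$
\frac{h_x}{\lambda_x}+\frac{h-h_x}{\lambda_y}=a(z)+b(z)+(h_x+h_y-h)\Big(\frac1{\lambda_x}-\frac1{\lambda_y}\Big).
$$
Here $h\le h_x+h_y$, because $\psi$ is determined by $I_\psi$ and $J_\psi$. In both cases the slope exceeds $1$, and the proposition holds with all three terms equal to $1$. So we may assume that
\begin{equation}\label{small}
a(z)+b(z)\le1\quad\text{for all }z\in\cZ.
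\end{equation}

\vspace{0.2cm}
\textit{Step (i): choice of the schedule.}
\vspace{0.2cm}

The schedules form a bounded, closed and convex subset of $L^2([0,U];\R^5)$, hence a weakly compact one. Along a weakly convergent sequence of schedules, the primitives converge uniformly, and so do $\tau_x,\tau_y$ and $\beta_\bz$. Thus $\Delta(\bz)$ is weakly continuous, and the optimal schedules form a non-empty weakly compact set. Let $\bz$ be an optimal schedule \textit{of least $L^2$ norm}. We may assume that $\tau_x(1)\le\tau_y(1)$.

\vspace{0.2cm}
\textit{Step (ii): $\bz$ is staged.}
\vspace{0.2cm}

Replace $\bz$ by its average on each stage and on $[0,u_\infty]$. This does not change the primitive of $\bz$ at any $u_j$, $0\le j\le\infty$. So it does not change the numbers $t_j$, $u_j$ and $\beta_\bz(t_j)$. The new function $\beta$ is linear on each $[t_{j+1},t_j]$ and on $[0,t_\infty]$, so the minimum in \eqref{Delta} does not decrease. The new schedule is therefore optimal. Its norm is strictly smaller unless it equals $\bz$ almost everywhere. Hence $\bz$ is staged.

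If $t_1=1$, then $\beta_\bz$ is linear and we are done. From now on, $t_1<1$.

\vspace{0.2cm}
\textit{Step (iii): $s_j\le1$ for all $j\ge1$.}
\vspace{0.2cm}

Suppose that $s_j>1$ for some $j\ge1$. By \eqref{sj} and \eqref{small},
\begin{equation}\label{order}
b(z_j)>1-a(z_{j+1})\ge b(z_{j+1}).
\end{equation}
Let $\epsilon>0$ be small. Cut a piece of length $\epsilon/\lambda_y(z_{j+1})$ out of stage $j+1$, and a piece of length $\epsilon/\lambda_y(z_j)$ out of stage $j$. Move each piece to the other stage, and then average on each of the two resulting intervals. This gives a schedule $\tilde\bz$ which agrees with $\bz$ outside $[u_{j+2},u_j]$ and has the same integral over that interval. Its two constant pieces there meet at a point where the new function $\Lambda_y$ still equals $t_{j+1}$. Since $z_j\ne z_{j+1}$, the norm of $\tilde\bz$ is strictly smaller than that of $\bz$. We obtain a contradiction by showing that $\tilde\bz$ is optimal.

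We have $\Lambda_x>\Lambda_y$ on $[u_{j+2},u_j]$, and this persists for small $\epsilon$. So \eqref{beta} applies to both schedules on all of $[0,1]$, and we can compare its two terms separately.

The first term is unchanged for $t\notin(t_{j+2},t_j)$. It remains linear on $[t_{j+2},t_{j+1}]$ and on $[t_{j+1},t_j]$, and at $t_{j+1}$ it increases by $\epsilon(b(z_j)-b(z_{j+1}))$. By \eqref{order}, it does not decrease anywhere.

The second term is unchanged for $t\notin(t_{j+1},t_{j-1})$. On that interval its graph is a broken line with one interior vertex. This vertex lies over $t_j$ for $\bz$, and it moves by $O(\epsilon)$. Writing $d(t)$ for the distance from $t$ to the complement of $(t_{j+1},t_{j-1})$, we conclude that
$$
\beta_{\tilde\bz}(t)\ge\beta_\bz(t)-C\epsilon\,d(t)\quad\text{for }t\in[0,1],
$$
with $C$ independent of $\epsilon$.

On the other hand, the function $\beta_\bz(t)+1-t-\Delta(X)$ is non-negative, and it is linear on $[t_{j+1},t_j]$ and on $[t_j,t_{j-1}]$. It is positive at $t_j$ because $s_j>1$. It is therefore at least $C^{\prime}d(t)$ for some $C^{\prime}>0$. For small $\epsilon$ we get $\Delta(\tilde\bz)\ge\Delta(X)$, as required.

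\vspace{0.2cm}

By Step (iii), together with \eqref{small} on $[0,t_\infty]$, the function $\beta_\bz(t)+1-t$ is non-increasing on $[0,t_1]$. It is linear on $[t_1,1]$, so
$$
\Delta(\bz)=\beta_\bz(t_1)+(1-t_1)\min\{1,s_0\}=\int_0^1\min\{1,\beta_\bz'(t)\}\,dt.\qedhere
$$
\end{proof}

\subsection{Sums of Cantor measures}

Let $B,B'$ be block systems, with parameters $\alpha,\gamma,R,Q$ and $\alpha',\gamma',R',Q'$. Take an infinite sequence of independent uniform words from $B$. Let $\xi$ be the $x$-coordinate of the point it codes, and let $\omega$ be its sequence of row words. Let $\eta$ be the $y$-coordinate of the point coded by a second such sequence, drawn from $B'$ independently of the first. Write
\begin{equation}\label{FL}
F_L(\theta)=H_L(\xi+\theta\eta\mid\omega),\qquad\kappa=\min\Big\{1,\frac{\log Q}{\alpha}+\frac{\log R'}{\gamma'}\Big\}.
\end{equation}

We shall need the following special case of the results of \cite{SSS18} on random self-similar measures.

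\begin{theorem}[Saglietti, Shmerkin and Solomyak]\label{SSS}
Let $M>1$, and let $S_1,S_2,\dots$ be independent, identically distributed random sets, chosen from a finite family of $r$-element subsets of $\R$, where $r\ge2$. Given these sets, let $\nu$ be the law of $\sum_{k\ge1}M^{-k}\zeta_k$, where the $\zeta_k$ are independent and $\zeta_k$ is uniform on $S_k$. Let $\delta_k$ be the least distance between two $k$-th partial sums arising from different choices of digits. Then $\nu$ is almost surely exact dimensional, with a constant dimension. If this dimension is less than $\min\{1,\log r/\log M\}$, then $k^{-1}\log\delta_k\to-\infty$ in probability.
\end{theorem}

\begin{lemma}\label{sums}
We have $\liminf_{L\to\infty}F_L(\theta)/L\ge\kappa$ for Lebesgue almost every $\theta$. For a Bedford-McMullen system with $\log m/\log n\in\Q$, this holds for every irrational $\theta$.
\end{lemma}

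\begin{proof}
Assume that $\kappa>0$, and let $0<s<\kappa$. By \eqref{sep}, given $\omega$, the variable $\xi$ lies in any fixed interval of length $e^{-k\alpha}$ with probability at most $3Q^{-k}$. Likewise, $\eta$ lies in any interval of length $e^{-k\gamma'}$ with probability at most $3(R')^{-k}$. So the conditional law of $(\xi,\eta)$ has finite $s$-energy. For bounded intervals $I$, we have $\int_I|x+\theta y|^{-s}d\theta\le C|(x,y)|^{-s}$. Hence the conditional law of $\xi+\theta\eta$ has finite $s$-energy for almost every $\theta$. A measure of finite $s$-energy has entropy at least $sL-O(1)$ at scale $e^{-L}$. The first claim now follows from Fubini's theorem and Fatou's lemma.

For the second claim, replace $B,B'$ by powers so that $e^\alpha=e^{\gamma'}$ is an integer $M$. This does not affect \eqref{FL}. Then
$$
\xi+\theta\eta=\sum_{k\ge1}M^{-k}(\xi_k+\theta\eta_k),
$$
where the digits are independent given $\omega$. The digit $\xi_k$ is uniform on a $Q$-element subset of $\{0,\dots,M-1\}$ determined by $\omega_k$, and $\eta_k$ is uniform on a fixed $R'$-element subset. As $\theta$ is irrational, Theorem \ref{SSS} applies with $r=QR'$.

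We bound $\delta_k$ by the argument of Shmerkin and Solomyak recorded in \cite{H14}. Two $k$-th partial sums differ by $M^{-k}|u+\theta v|$, for integers $(u,v)\ne(0,0)$ with $|v|<M^k$. If $q$ is the denominator of a convergent of $\theta$ and $M^k\le q<M^{k+1}$, then $|u+\theta v|\ge1/(2q)$. Thus $\delta_k\ge\frac12M^{-2k-1}$ along a deterministic infinite sequence of $k$. So the conditional law of $\xi+\theta\eta$ almost surely has dimension at least $\kappa$. The entropy dimension of an exact dimensional measure equals its dimension, and Fatou's lemma completes the proof.
\end{proof}

\section{Box dimension}\label{sec3}

In this section we prove Theorem \ref{th1}. We start with the upper bound.

\begin{lemma}\label{upper}
If $f:X\to\R$ is Lipschitz, then $\overline{\dim}_Bf(X)\le\Delta(X)$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, and apply Lemma \ref{types} with $N$ so large that $\log p\le\epsilon N$. Let $T$ be large. Cut each sequence in $\cI$ into words of length $N$, and record the classes $i_1,i_2,\dots$ of the first $\lceil UT/N\rceil$ words. There are at most $e^{\epsilon(UT+N)}$ records.

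Fix a record, and define a schedule by $\bz(u)=z^{i_k}$ for $(k-1)N\le uT<kN$. Choose $t\in[0,1]$ with $\beta_\bz(t)+1-t\le\Delta(X)$. Assume that $\tau_x(t)\le\tau_y(t)$; the other case is the same with column words in place of row words. Specify the first $\lfloor\tau_x(t)T/N\rfloor$ words, and the row words of the subsequent ones up to the index $\lfloor\tau_y(t)T/N\rfloor$. By Lemma \ref{types}(ii), this can be done in at most
$$
\exp\big(T(\beta_\bz(t)+\epsilon U)\big)
$$
ways. By Lemma \ref{types}(i), each choice confines the coded point to a rectangle with sides at most $\exp(-T(t-\epsilon U)+O(N))$. The image under $f$ of the part of $X$ in this rectangle is covered by $\exp(T(1-t+\epsilon U)+O(N))$ intervals of length $e^{-T}$. Summing over all choices and records, we get
$$
\log\cN_{e^{-T}}(f(X))\le T(\Delta(X)+3\epsilon U)+O(N).
$$
Let $T\to\infty$ and then $\epsilon\to0$.
\end{proof}

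Now we turn to the lower bound.

\begin{lemma}\label{lower}
Let $X$ and $f$ be as in case (i) or (ii) of Theorem \ref{th1}. Let $K$ be a cylinder containing a point $\zeta$ at which both partial derivatives of $f$ are non-zero. Assume that some state has $\lambda_x>\lambda_y$. If a schedule $\bz$ is a step function with finitely many steps, and $\tau_x\le\tau_y$ on $[0,1]$, then
$$
\underline{\dim}_Bf(K)\ge\int_0^1\min\{1,\beta_\bz'(t)\}\,dt.
$$
\end{lemma}

\begin{proof}
Write $\theta=\partial_yf(\zeta)/\partial_xf(\zeta)$. Either $X$ is of irrational type, or we are in the \textit{rational case}, where $X$ is a Bedford-McMullen carpet, $\log m/\log n\in\Q$ and $\theta\notin\Q$.

\vspace{0.2cm}
\textit{Step (i): choice of block systems.}
\vspace{0.2cm}

Insert at the beginning of $\bz$ a short step whose value has $\lambda_x>\lambda_y$. By \eqref{slope}, the resulting change in the integral tends to $0$ with the length of this step. So we may assume that $\tau_x<\tau_y$ on $(0,1]$. Fix a small $\epsilon>0$. Subdivide the steps so that $\tau_x(t)$ and $\tau_y(t)$ lie in different steps for all $t\in[\epsilon,1]$. List the steps from left to right, with lengths $d_1,\dots,d_p$ and values $z^1,\dots,z^p$.

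By Lemma \ref{blocks}, there are block systems $B_i$, with parameters $N_i,\alpha_i,\gamma_i,R_i,Q_i$, whose profiles are at distance less than $\epsilon$ from the vectors associated with the $z^i$. If $X$ is of irrational type, we may also assume that
\begin{equation}\label{indep}
\alpha_i/\gamma_j\notin\Q\quad\text{for all }i<j.
\end{equation}
To see this, take loops $c,c'$ as in \eqref{irr}, and replace $B_i$ by $B_i^kc^{k_i}(c')^{l_i}$. Choose an alternating $\Q$-bilinear form $\langle\cdot,\cdot\rangle$ on $\R$ with $\langle\lambda_x(c),\lambda_y(c')\rangle=1$. For $i<j$, the new value of $\langle\alpha_i,\gamma_j\rangle$ is a quadratic polynomial in $k_i,l_i,k_j,l_j$, in which $k_il_j$ has coefficient $1$. The product of these polynomials is non-zero and has degree at most $p^2$. So it does not vanish for some choice of all $k_i,l_i$ in $\{0,\dots,p^2\}$. This gives \eqref{indep}, and for large $k$ the profiles change as little as we please.

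\vspace{0.2cm}
\textit{Step (ii): a random point of $K$.}
\vspace{0.2cm}

Fix $L\ge1$. In what follows, the constants in $O(\cdot)$ may depend on $f$ and on the block systems, but not on $L$, $T$ or $t$. By irreducibility, there is a path $w$ ending at $v_0$ such that $\psi_w(X_{v_0})\subseteq K$ and $|\nabla f-\nabla f(\zeta)|\le e^{-L}$ on $I_w\times J_w$.

For large $T$, let $Z\in K$ be the point coded by $ww_1w_2\cdots$, where the words $w_k$ are independent and come in $p$ consecutive groups. For $i<p$, the $i$-th group consists of $\lceil d_iT/N_i\rceil$ uniform words from $B_i$. The last group consists of infinitely many uniform words from $B_p$. For large $t$, let $k(t)$ and $l(t)$ be the largest integers with
\begin{align*}
\phi(t)&:=t-\lambda_x(ww_1\cdots w_{k(t)})\ge0,\\
\phi'(t)&:=t-\lambda_y(ww_1\cdots w_{l(t)})\ge0.
\end{align*}
These quantities are not random.

For $i<j$, consider the interval of those $s\in[\epsilon,1]$ for which $\tau_x(s)$ lies in step $i$ and $\tau_y(s)$ lies in step $j$. Let $S_{ij}$ be what remains, possibly nothing, after removing a length $2\epsilon U$ from each end. At the end of each finite group, the cumulative values of $\lambda_x,\lambda_y$ differ from $T$ times those of $\bz$ by at most $\epsilon UT+o(T)$. So, for large $T$ and $t\in TS_{ij}$,
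\begin{equation}\label{groups}
\begin{aligned}
&w_{k(t)+1},\dots,w_{k(t+L)+1}\text{ belong to group }i,\\
&w_{l(t)+1},\dots,w_{l(t+L)+1}\text{ belong to group }j.
\end{aligned}
\end{equation}

\vspace{0.2cm}
\textit{Step (iii): the entropy between the scales $e^{-t}$ and $e^{-t-L}$.}
\vspace{0.2cm}

Let $t\in TS_{ij}$. Let $\cG_t$ be generated by $w_1,\dots,w_{k(t)}$ and by the row words of $w_1,\dots,w_{l(t)}$. It determines a rectangle containing $Z$, with sides $e^{-t+\phi(t)}$ and $e^{-t+\phi'(t)}$. Let $Z_t$ be the lower left corner of this rectangle.

Up to an error $e^{-t-L}$, the $x$-coordinate of $Z-Z_t$ is determined by the first list in \eqref{groups}, and the $y$-coordinate by the second. Since $i<j$, the row words of the first list are $\cG_t$-measurable. Given $\cG_t$, the words of that list are independent and uniform subject to their row words. The second list is independent of the first list and of $\cG_t$. We may therefore write
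$$
Z=Z_t+e^{-t}\big(e^{\phi(t)}\xi,\ e^{\phi'(t)}\eta\big)+O(e^{-t-L}).
$$
Here $\xi,\eta$ are as in \eqref{FL} for $(B,B')=(B_i,B_j)$, and at this precision, conditioning on $\cG_t$ amounts to conditioning on $\omega$. Let $F_L^{ij}$ and $\kappa_{ij}$ be the corresponding quantities in \eqref{FL}. By the choice of $w$,
$$
f(Z)=f(Z_t)+\nabla f(\zeta)\cdot(Z-Z_t)+O(e^{-t-L}).
$$
Consequently,
$$
H_{t+L}(f(Z)\mid\cG_t)=F_L^{ij}\big(\theta e^{\phi'(t)-\phi(t)}\big)+O(1).
$$

Each of $\cG_t$ and $\lfloor e^{t+L}f(Z)\rfloor$ determines $\lfloor e^tf(Z)\rfloor$ up to $O(1)$ possibilities. By the chain rule,
\begin{equation}\label{window}
H_{t+L}(f(Z))-H_t(f(Z))\ge F_L^{ij}\big(\theta e^{\phi'(t)-\phi(t)}\big)-O(1).
\end{equation}
For $t$ outside all the intervals $TS_{ij}$, the left side is at least $-O(1)$.

\vspace{0.2cm}
\textit{Step (iv): averaging over scales.}
\vspace{0.2cm}

The integral of the left side of \eqref{window} over $t\in[0,T]$ is at most
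$$
\int_T^{T+L}H_t(f(Z))\,dt\le L\big(\log\cN_{e^{-T}}(f(K))+L+O(1)\big).
$$
Hence
\begin{equation}\label{avg}
\underline{\dim}_Bf(K)\ge\sum_{i<j}\liminf_{T\to\infty}\frac1{LT}\int_{TS_{ij}}F_L^{ij}\big(\theta e^{\phi'(t)-\phi(t)}\big)\,dt-O(1/L).
\end{equation}

Suppose that $X$ is of irrational type. On $TS_{ij}$, the pair $(\phi(t),\phi'(t))$ moves with velocity $(1,1)$ on the torus $[0,\alpha_i)\times[0,\gamma_j)$. By \eqref{indep}, it equidistributes, uniformly in the starting point. Moreover, $F_L^{ij}$ changes by $O(1)$ when its argument changes by at most $e^{-L}$, so it is within $O(1)$ of a continuous function. Thus the $(i,j)$ term of \eqref{avg} is
$$
\frac{|S_{ij}|}{\alpha_i\gamma_j}\int_0^{\alpha_i}\!\!\int_0^{\gamma_j}\frac{F_L^{ij}(\theta e^{\phi'-\phi})}{L}\,d\phi'\,d\phi+O(1/L).
$$
By Lemma \ref{sums} and Fatou's lemma, its lower limit as $L\to\infty$ is at least $|S_{ij}|\kappa_{ij}$.

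In the rational case, $m$ and $n$ are powers of one integer. Then $e^{\phi'(t)-\phi(t)}$ is an integral power of that integer lying in $[e^{-\alpha_i},e^{\gamma_j}]$. So the argument of $F_L^{ij}$ ranges over a fixed finite set of irrational numbers, and Lemma \ref{sums} gives the same conclusion.

In both cases, $\underline{\dim}_Bf(K)\ge\sum_{i<j}|S_{ij}|\kappa_{ij}$. Now keep the subdivision and the interval $[\epsilon,1]$ fixed, and let the accuracy of the profiles, and with it the lengths removed in Step (ii), tend to $0$. Then $\kappa_{ij}\to\min\{1,a(z^i)+b(z^j)\}$. By \eqref{slope}, the sum tends to $\int_\epsilon^1\min\{1,\beta_\bz'\}$. Since $\epsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The upper bound is Lemma \ref{upper}. Let $\bz$ be given by Proposition \ref{key}. If $t_1<1$, then $\Lambda_x(u_1)>\Lambda_y(u_1)$, so some state has $\lambda_x>\lambda_y$. If $t_1=1$, then the system is Bara\'nski, and $\bz$ is constant on $[0,u_0]$ with $\lambda_x=\lambda_y$. It is then staged for both orders of the coordinates, and by \eqref{irr} we can choose the order so that some state has $\lambda_x>\lambda_y$.

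For $j\ge1$, replace $\bz$ by its average on $[u_\infty,u_j]$ and on $[u_0,U]$. The result has finitely many steps and satisfies $\tau_x\le\tau_y$, and $\beta_\bz'$ is unchanged outside $[t_\infty,t_{j-1}]$. Applying Lemma \ref{lower} and letting $j\to\infty$, we obtain
$$
\underline{\dim}_Bf(K)\ge\int_0^1\min\{1,\beta_\bz'(t)\}\,dt=\Delta(X)
$$
for every cylinder $K$ on which both partial derivatives of $f$ are non-zero. Such cylinders exist by continuity, so $\dim_Bf(X)=\Delta(X)$.

Fix such a cylinder $K$. Every non-empty relatively open subset of the compact set $f(K)$ contains the image of a smaller cylinder, and so has box dimension $\Delta(X)$. By the Baire category theorem (see \cite[Chapters 2 and 3]{Fal14}), $\dim_Pf(K)=\Delta(X)$. Hence $\dim_Pf(X)=\Delta(X)$.
\end{proof}

\section{Assouad dimension}\label{sec4}

In this section we prove Theorem \ref{th3}, by finding long approximate arithmetic progressions in $\pi_\theta(X)$. They come from pairs of digit changes, one horizontal and one vertical, whose effects almost cancel.

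Fix $\theta\ne0$. By Lemma \ref{blocks}, there is a block system with $R,Q\ge2$. Choose in it distinct words $u,u'$ with the same row word, and words $v,v'$ with different row words. The maps of these four words have the same linear part. By \eqref{sep}, after ordering each pair suitably,
$$
\psi_{u'}-\psi_u\equiv(p_1,0),\qquad\psi_{v'}-\psi_v\equiv(p_2,p_3),\qquad\text{with }p_1>0>\theta p_3.
$$

\begin{lemma}\label{marks}
For $\epsilon>0$ and $N\ge0$, there are numbers $\xi,\eta>0$ and concatenations of loops $\mathbf u,\mathbf v$, containing $N$ marked factors $u$ and $N$ marked factors $v$ respectively, such that
\begin{equation}\label{near}
\big|\xi e^{\alpha_i}-\eta e^{\gamma_i}-2^{i-1}\big|<\epsilon\quad\text{for }1\le i\le N.
\end{equation}
Here marked factors are counted from the right, $\alpha_i$ is the value of $\lambda_x$ on the suffix of $\mathbf u$ beginning with its $i$-th marked factor, and $\gamma_i$ is the value of $\lambda_y$ on the corresponding suffix of $\mathbf v$.
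\end{lemma}

\begin{proof}
For $N=0$, take empty words and $\xi=\eta=1$. Suppose the lemma holds for $N$. With loops $c,c'$ as in \eqref{irr}, replace $\mathbf u,\mathbf v$ by $uc^k\mathbf u$ and $v(c')^l\mathbf v$, and mark the two new initial factors. The numbers $\alpha_i,\gamma_i$ with $i\le N$ are unchanged, while
$$
\alpha_{N+1}-\gamma_{N+1}=k\lambda_x(c)-l\lambda_y(c')+\text{const}.
$$
By \eqref{irr}, we can let $k,l\to\infty$ so that this tends to $\log(\eta/\xi)$. Then
$$
\tilde\xi:=e^{-\alpha_{N+1}}\big(\eta e^{\gamma_{N+1}}+2^N\big)\longrightarrow\xi.
$$
So for suitable $k,l$, the pair $\tilde\xi,\eta$ satisfies \eqref{near} for all $i\le N+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Write $\chi=\lambda_x-\lambda_y$. We claim that there are loops $c_1,c_2$ with $\chi(c_1)>0$ and $\chi(c_1)/\lambda_y(c_2)\notin\Q$. Suppose not, and take a loop $c_0$ with $\chi(c_0)>0$. Then $\lambda_y(c)\in\Q\chi(c_0)$ for every loop $c$. Considering $c_1=cc_0^k$ with $k$ large, we also get $\chi(c)\in\Q\chi(c_0)$. Thus all values of $\lambda_x$ and $\lambda_y$ on loops are commensurable, contrary to \eqref{irr}.

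Fix $N\ge1$, and apply Lemma \ref{marks} with $\epsilon=1/(4N)$. Consider the point of $X$ coded by
$$
c_1^k\,\mathbf u\,c_2^l\,\mathbf v\,c_1c_1c_1\cdots.
$$
The $i$-th \textit{switch} replaces the $i$-th marked $u$ by $u'$ and the $i$-th marked $v$ by $v'$. Any set of switches produces another point of $X$. Since switches do not alter linear parts, their effects add. The $i$-th switch changes the value of $\pi_\theta$ by
$$
\xi_*e^{\alpha_i}-\eta_*e^{\gamma_i}+O\big(\xi_*e^{-l\lambda_x(c_2)}\big),
$$
where
$$
\xi_*=p_1e^{-\lambda_x(c_1^k\mathbf u)},\qquad\eta_*=|\theta p_3|\,e^{-\lambda_y(c_1^k\mathbf uc_2^l\mathbf v)}.
$$
The error term comes from $p_2$, and its constant does not depend on $k,l$.

We have $\log(\eta_*/\xi_*)=k\chi(c_1)-l\lambda_y(c_2)+\text{const}$. By the claim, we can let $k,l\to\infty$ so that $\eta_*/\xi_*\to\eta/\xi$. Put $r=\xi_*/\xi$. For suitable large $k,l$, it follows from \eqref{near} that the $i$-th switch changes $\pi_\theta$ by $2^{i-1}r$, up to an error less than $r/(4N)$. The $2^N$ sets of switches therefore give $2^N$ points of $\pi_\theta(X)$ which are $r/2$-separated and lie in an interval of length $2^Nr$. Since $N$ is arbitrary, $\dim_A\pi_\theta(X)=1$.
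\end{proof}

\section{Comparison between a carpet and its projections}\label{sec5}

In this section, $X$ is a Bedford-McMullen carpet. We first treat the irreducible case. Every state has $\lambda_x=\log n$ and $\lambda_y=\log m$. So $t_j=\rho^j$ for every schedule, and staged schedules correspond to arbitrary sequences $z_0,z_1,\dots$ of states. Also,
$$
P(q)=\max_{z\in\cZ}\{b(z)+q\,a(z)/\rho\}.
$$

\begin{lemma}\label{dp}
We have $\Delta(X)=1-(1-\rho)\lim_{j\to\infty}\rho^jg_j$.
\end{lemma}

\begin{proof}
By Proposition \ref{key}, it suffices to maximize over staged schedules. For these,
$$
1-\Delta(\bz)=\sup_{i\ge0}\{t_i-\beta_\bz(t_i)\}=(1-\rho)\sup_{i\ge0}\sum_{k\ge i}\rho^k(1-s_k).
$$
Define $\ell_0=0$ and $\rho\,\ell_{j+1}=\max\{0,\ell_j+1-s_j\}$. By induction,
$$
\rho^j\ell_j=\max_{0\le i\le j}\sum_{i\le k<j}\rho^k(1-s_k).
$$
Put $\tilde g_j=\ell_j+1-b(z_j)$. Since $s_j$ and $b(z_j)$ are bounded, it follows that
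\begin{equation}\label{lim}
1-\Delta(\bz)=(1-\rho)\lim_{j\to\infty}\rho^j\tilde g_j.
\end{equation}

We have $\tilde g_0=1-b(z_0)$, whose least possible value is $g_0$. By \eqref{sj},
$$
\tilde g_{j+1}=\max_{0\le q\le1}\Big\{1-b(z_{j+1})-\frac{q\,a(z_{j+1})}\rho+\frac{q\,\tilde g_j}\rho\Big\}.
$$
The number $\tilde g_j$ depends only on $z_0,\dots,z_j$, and the expression in braces is affine in each of $q$ and $z_{j+1}$. By the minimax theorem,
$$
\min_{z_{j+1}\in\cZ}\tilde g_{j+1}=\max_{0\le q\le1}\Big\{1-P(q)+\frac{q\,\tilde g_j}\rho\Big\}.
$$
The right side is non-decreasing in $\tilde g_j$. Hence $\tilde g_j\ge g_j$ for all $j$, and equality holds for all $j$ if the states are chosen successively as minimizers. The lemma follows from \eqref{lim}.
\end{proof}

Write
$$
\Delta_j=1-\rho^j\big((1-\rho)g_j+\rho(1-P(1))\big).
$$
Then $\Delta_0=\dim_BX$ by \eqref{known}, and $\Delta_j\to\Delta(X)$ by Lemma \ref{dp}. A direct computation gives
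$$
\Delta_j-\Delta_{j+1}=(1-\rho)\rho^{j+1}\Big(g_{j+1}-\big(1-P(1)+g_j/\rho\big)\Big).
$$
By \eqref{rec}, this is non-negative, and it vanishes exactly when $q=1$ is a maximizer there. Since $P$ is convex, we conclude that
\begin{equation}\label{stop}
\Delta_{j+1}\le\Delta_j,\quad\text{with equality if and only if }g_j\ge\rho P'(1).
\end{equation}
Moreover, the sequence $\{g_j\}$ is non-decreasing. Indeed, $q=0$ gives $g_1\ge g_0$, and the recursion \eqref{rec} is monotone.

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{known}, there is a state $z^*$ with $a(z^*)+b(z^*)=\dim_HX$. The constant schedule $z^*$ shows that
\begin{equation}\label{const}
\Delta(X)\ge\min\{1,\dim_HX\}.
\end{equation}
This settles the case $\dim_HX\ge1$.

If $\dim_HX<1$, then taking $q=\rho$ in \eqref{rec} gives $g_{j+1}\ge g_j+1-\dim_HX$. So $g_j\to\infty$, and the index $J$ exists. By \eqref{stop}, $\Delta_j=\Delta(X)$ for all $j\ge J$. Finally, $g_j\to\infty$ implies that $\Delta_j<1$ for large $j$.
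\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The two inequalities follow from \eqref{const} and \eqref{stop}. By \eqref{stop} and the monotonicity of $\{g_j\}$, we have $\Delta(X)=\Delta_0$ if and only if $g_0\ge\rho P'(1)$. This is (ii).

For (i), the ``if'' part is clear. Suppose that $\dim_HX<\dim_BX$. Let $\bz^\circ$ be a staged schedule in which $z_0$ maximizes $h_y$ and every other $z_j$ maximizes $h$. By \eqref{beta} and \eqref{known}, $\beta_{\bz^\circ}(1)=\dim_BX$. Put $\bz=(1-\epsilon)z^*+\epsilon\bz^\circ$. Since $\tau_x,\tau_y$ do not depend on the schedule,
$$
\beta_\bz(t)=(1-\epsilon)\,t\dim_HX+\epsilon\beta_{\bz^\circ}(t).
$$
For small $\epsilon>0$, this function has slope less than $1$. Therefore $\Delta(X)\ge\Delta(\bz)=\beta_\bz(1)>\dim_HX$.
\end{proof}

\vspace{0.2cm}

Next, we consider a reducible graph. Its digits can be used in only one order, so the exchange in Proposition \ref{key} is not available.

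\begin{proof}[Proof of Theorem \ref{th4}]
Let $m=3$, $n=4$, and identify each map with the position of its cell in the grid. The first vertex has three edges to itself, labelled $(0,0),(1,0),(2,0)$. Each of the two vertices has two edges to the second vertex, labelled $(0,0),(0,1)$. Then
$$
X=(F\times\{0\})\cup\bigcup_{k\ge0}X^{(k)},\qquad X^{(k)}=F_k\times3^{-k}C.
$$
Here $F\subseteq[0,1]$ consists of the numbers with digits $0,1,2$ in base $4$, $F_k$ consists of their truncations after $k$ digits, and $C\subseteq[0,1]$ consists of the numbers with digits $0,1$ in base $3$. Put $a=\log_43$ and $b=\log_32$, so that $a,b<1<a+b$. Write
$$
s_*=\frac{1-b}{2-a-b}\approx0.64,\qquad\Delta_*=1-(1-a)s_*=b+(1-b)s_*\approx0.87.
$$
Note that $s_*<a<\Delta_*$.

Given $T$ and $k$, put $s=k\log3/T$ and
$$
\beta_s(t)=\min\{at,s\}+b\max\{0,t-s\}.
$$
The set $X^{(k)}$ is covered by $O(e^{T\beta_s(t)})$ squares of side $e^{-tT}$. Its natural product measure $\mu_k$ gives each square of this size mass $O(e^{-T\beta_s(t)})$. Below, $\theta$ ranges over a fixed compact interval not containing $0$. Changing $\theta$ by at most $e^{-T}$ changes $\cN_{e^{-T}}(\pi_\theta(X))$ by at most a bounded factor.

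\vspace{0.2cm}
\textit{Step (i): $\overline{\dim}_B\pi_\theta(X)\ge\Delta_*$ for a residual set of $\theta$.}
\vspace{0.2cm}

Given a large $k$, choose $T$ so that $s=s_*$. The successive slopes of $\beta_{s_*}$ are $a$, $a+b$ and $b$. So the minimum of $\beta_{s_*}(t)+1-t$ on $[0,1]$ is attained at $t=s_*$ or $t=1$, and both give $\Delta_*$. For any subinterval $I$ of parameters, we obtain
\begin{align*}
\int_I\mu_k\times\mu_k\big\{|\pi_\theta(\zeta-\zeta')|\le e^{-T}\big\}\,d\theta
&=O\Big(\iint\min\Big\{1,\frac{e^{-T}}{|\zeta-\zeta'|}\Big\}\,d\mu_k\,d\mu_k\Big)\\
&=O(Te^{-T\Delta_*}).
\end{align*}
By the Cauchy-Schwarz inequality, for large $k$ the interval $I$ contains an open interval on which $\cN_{e^{-T}}(\pi_\theta(X))\ge T^{-2}e^{T\Delta_*}$. Hence the set of $\theta$ for which this inequality holds for arbitrarily large $T$ is residual.

\vspace{0.2cm}
\textit{Step (ii): $\underline{\dim}_B\pi_\theta(X)<\Delta_*$ for a residual set of $\theta$.}
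\vspace{0.2cm}

Let $\theta_0=\pm3^i/4^j$ lie in the parameter interval, with $j$ large. Put $t_*=s_*/a\in(s_*,1)$, and define $T$ by $e^{t_*T}=4^j$. Then $3^i$ is comparable to $e^{t_*T}$.

The sets $X^{(k)}$ with $s\ge1$ lie within $e^{-T}$ of $F\times\{0\}$. Together with that set, they contribute $O(e^{aT})$ to $\cN_{e^{-T}}(\pi_{\theta_0}(X))$. For each of the remaining $O(T)$ values of $k$, covering $X^{(k)}$ by squares with $t=s$ or $t=1$ gives
\begin{equation}\label{first}
\log\cN_{e^{-T}}(\pi_{\theta_0}(X^{(k)}))\le T\min\{1-(1-a)s,\ b+(1-b)s\}+O(1).
\end{equation}
This minimum is less than $\Delta_*$ unless $s=s_*$.

For $s\le t_*$ there is a second bound. Split each point of $X^{(k)}$ into a head, formed by the first $j$ digits of $x$ and the first $i$ digits of $y$, and a tail. The image of a head under $\pi_{\theta_0}$ belongs to $4^{-j}\mathbb Z$, and it lies within $O(e^{-sT})$ of $F$. So the heads have only $O(e^{T(as+t_*-s)})$ distinct images. The tails are covered by $O(e^{T(\beta_s(1)-\beta_s(t_*))})$ squares of side $e^{-T}$. Hence
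\begin{equation}\label{second}
\log\cN_{e^{-T}}(\pi_{\theta_0}(X^{(k)}))\le T\big(as+t_*-s+\beta_s(1)-\beta_s(t_*)\big)+O(1).
\end{equation}
The coefficient of $T$ is continuous in $s$, and at $s=s_*$ it equals $\Delta_*-(1-b)(1-t_*)<\Delta_*$.

Use \eqref{second} for $s$ near $s_*$, and \eqref{first} elsewhere. We find $\epsilon>0$, independent of $i$ and $j$, such that for large $j$,
$$
\cN_{e^{-T}}(\pi_\theta(X))\le e^{T(\Delta_*-\epsilon)}\quad\text{whenever }|\theta-\theta_0|<e^{-T}.
$$
Since $\log3/\log4$ is irrational, the numbers $\pm3^i/4^j$ with $j\ge j_0$ are dense for every $j_0$. So $\underline{\dim}_B\pi_\theta(X)\le\Delta_*-\epsilon$ for a residual set of $\theta$. Together with Step (i), this proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A17} J. I. Almarza, \textit{CP-chains and dimension preservation for projections of $(\times m,\times n)$-invariant Gibbs measures}, Adv. Math. \textbf{304} (2017), 227--265.

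\bibitem{BK24} A. Banaji and I. Kolossv\'ary, \textit{Intermediate dimensions of Bedford-McMullen carpets with applications to Lipschitz equivalence}, Adv. Math. \textbf{449} (2024), 109735.

\bibitem{Bar07} K. Bara\'nski, \textit{Hausdorff dimension of the limit sets of some planar geometric constructions}, Adv. Math. \textbf{210} (2007), 215--245.

\bibitem{BKK26} B. B\'ar\'any, A. K\"aenm\"aki and I. Kolossv\'ary, \textit{Projections of self-affine sets onto lines}, arXiv:2607.14740.

\bibitem{B84} T. Bedford, \textit{Crinkly curves, Markov partitions and box dimensions in self-similar sets}, Ph.D. thesis, University of Warwick, 1984.

\bibitem{BFF21} S. A. Burrell, K. J. Falconer and J. M. Fraser, \textit{Projection theorems for intermediate dimensions}, J. Fractal Geom. \textbf{8} (2021), 95--116.

\bibitem{DS17} T. Das and D. Simmons, \textit{The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result}, Invent. Math. \textbf{210} (2017), 85--134.

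\bibitem{Fal14} K. J. Falconer, \textit{Fractal geometry: mathematical foundations and applications}, third ed., Wiley, 2014.

\bibitem{Fal21} K. J. Falconer, \textit{A capacity approach to box and packing dimensions of projections of sets and exceptional directions}, J. Fractal Geom. \textbf{8} (2021), 1--26.

\bibitem{Fal26} K. J. Falconer, \textit{Seventy years of fractal projections}, arXiv:2602.22002.

\bibitem{FFS21} K. J. Falconer, J. M. Fraser and P. Shmerkin, \textit{Assouad dimension influences the box and packing dimensions of orthogonal projections}, J. Fractal Geom. \textbf{8} (2021), 247--259.

\bibitem{FH97} K. J. Falconer and J. D. Howroyd, \textit{Packing dimensions of projections and dimension profiles}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997), 269--286.

\bibitem{FFS15} A. Ferguson, J. M. Fraser and T. Sahlsten, \textit{Scaling scenery of $(\times m,\times n)$ invariant measures}, Adv. Math. \textbf{268} (2015), 564--602.

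\bibitem{FJS10} A. Ferguson, T. Jordan and P. Shmerkin, \textit{The Hausdorff dimension of the projections of self-affine carpets}, Fund. Math. \textbf{209} (2010), 193--213.

\bibitem{F14} J. M. Fraser, \textit{Assouad type dimensions and homogeneity of fractals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6687--6733.

\bibitem{F21} J. M. Fraser, \textit{Fractal geometry of Bedford-McMullen carpets}, Thermodynamic formalism, Lecture Notes in Math. \textbf{2290}, Springer, 2021, 495--516.

\bibitem{FJ23} J. M. Fraser and N. Jurga, \textit{Box dimensions of $(\times m,\times n)$-invariant sets}, Indiana Univ. Math. J. \textbf{72} (2023), 2341--2367.

\bibitem{FO17} J. M. Fraser and T. Orponen, \textit{The Assouad dimensions of projections of planar sets}, Proc. Lond. Math. Soc. \textbf{114} (2017), 374--398.

\bibitem{H14} M. Hochman, \textit{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

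\bibitem{HS12} M. Hochman and P. Shmerkin, \textit{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012), 1001--1059.

\bibitem{KP96a} R. Kenyon and Y. Peres, \textit{Measures of full dimension on affine-invariant sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 307--323.

\bibitem{KP96b} R. Kenyon and Y. Peres, \textit{Hausdorff dimensions of sofic affine-invariant sets}, Israel J. Math. \textbf{94} (1996), 157--178.

\bibitem{LG92} S. P. Lalley and D. Gatzouras, \textit{Hausdorff and box dimensions of certain self-affine fractals}, Indiana Univ. Math. J. \textbf{41} (1992), 533--568.

\bibitem{M11} J. M. Mackay, \textit{Assouad dimension of self-affine carpets}, Conform. Geom. Dyn. \textbf{15} (2011), 177--187.

\bibitem{Mc84} C. McMullen, \textit{The Hausdorff dimension of general Sierpi\'nski carpets}, Nagoya Math. J. \textbf{96} (1984), 1--9.

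\bibitem{O21} T. Orponen, \textit{On the Assouad dimension of projections}, Proc. Lond. Math. Soc. \textbf{122} (2021), 317--351.

\bibitem{PS09} Y. Peres and P. Shmerkin, \textit{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{QWW24} H. Qiu, Q. Wang and S. Wang, \textit{Assouad and lower dimensions of graph-directed Bedford-McMullen carpets}, arXiv:2411.15407.

\bibitem{SSS18} S. Saglietti, P. Shmerkin and B. Solomyak, \textit{Absolute continuity of non-homogeneous self-similar measures}, Adv. Math. \textbf{335} (2018), 60--110.

\end{thebibliography}

\end{document}
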